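\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cay}{Cay}

\title{Polytopes whose central symmetry cannot be realised: Counterexamples in every dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A polytope is \emph{combinatorially centrally symmetric} if its face lattice has an involution that fixes no nonempty proper face.
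A question usually attributed to Gr\"unbaum asks whether such a polytope always has a centrally symmetric realisation.
Up to dimension three it does.
We show that the answer is negative in every dimension $d\ge4$.
Our smallest counterexamples are simplicial and have $2d+2$ vertices, which is the least possible number.
By propagating bridge points through a polytopal fibre bundle, we also construct counterexamples in which antipodal vertices are arbitrarily far apart in the graph.
\end{abstract}

\section{Introduction}

How much of the symmetry of a face lattice can be seen in coordinates is an old problem about convex polytopes.
The symmetry that has received most attention is the point reflection.
\emph{Centrally symmetric} polytopes are the polyhedral unit balls of normed spaces, and they have a combinatorial theory of their own \cite[\S6.4]{Gru03}.
The reflection in the centre induces an involution of the face lattice that moves every nonempty proper face.
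This paper is about the converse.

\begin{question}\label{q:main}
Suppose that the face lattice of a polytope $\mathsf P$ has an involution that fixes no nonempty proper face.
Is $\mathsf P$ combinatorially isomorphic to a centrally symmetric polytope?
\end{question}

The question is usually attributed to Gr\"unbaum~\cite{Gru03}.
Mani~\cite{Man71} proved that every $3$-polytope has a realisation in which all its combinatorial automorphisms are isometries, so the answer is positive for $d=3$.
Bokowski, Ewald and Kleinschmidt~\cite{BokEwaKle84} showed that Mani's theorem fails for $d=4$: they found a simplicial $4$-polytope with ten vertices and a combinatorial automorphism that is affine in no realisation.
For central symmetry, examples are known among spheres.
Jockusch~\cite{Joc95} constructed $3$-spheres with a free involution that bound no centrally symmetric polytope.
Question~\ref{q:main} asks for more, since the sphere has to be polytopal.
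To our knowledge it was open in every dimension $d\ge4$.

We now state our results.
A \emph{realisation} of a polytope $\mathsf P$ is a polytope together with an isomorphism from its face lattice to that of $\mathsf P$.

\begin{definition}[Free involutions]
A \emph{free involution} of $\mathsf P$ is an automorphism $\alpha$ of the face lattice such that $\alpha^2$ is the identity and $\alpha(\mathsf F)\ne\mathsf F$ for every nonempty proper face $\mathsf F$.
The \emph{displacement} of $\alpha$ is the least distance, in the graph of $\mathsf P$, between a vertex and its image.
\end{definition}

\begin{remark}\label{rem:disjoint}
If $\alpha$ is free and $\mathsf F$ is a proper face, then $\mathsf F\cap\alpha(\mathsf F)$ is a face fixed by $\alpha$, so it is empty.
In particular the displacement is at least two.
\end{remark}

\begin{theorem}[Realising free involutions]\label{thm:main}
Let $d\ge1$.
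\begin{enumerate}[{\rm (i)}]
\item If $d\le3$, then every $d$-polytope with a free involution has a centrally symmetric realisation \cite{Man71}.
\item The same is true, for every $d$, of the $d$-polytopes with fewer than $2d+2$ vertices.
\item If $d\ge4$, then there is a simplicial $d$-polytope with $2d+2$ vertices that has a free involution and no centrally symmetric realisation.
Its dual is a simple polytope with the same two properties.
\item If $d\ge4$, then for every $n$ there is a $d$-polytope that has a free involution of displacement at least $n$ and no centrally symmetric realisation.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are recorded because they show that (iii) is best possible, both in the dimension and in the number of vertices.
The obstruction in (iii) is local: it comes from two antipodal pairs of vertices in the link of one face.
Part (iv) shows that keeping antipodal vertices apart does not repair the statement.
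In (iii) and (iv) we exclude all centrally symmetric realisations, and not only those that induce the given involution.

The construction for (iv) starts from the \emph{bridge points} of Castillo, Pineda-Villavicencio and Samper~\cite[\S4]{CasPinSam26}.
They observe that the lateral edges of a simplicial prism lie on concurrent lines.
From dimension five on, the common point passes from facet to facet along a belt of prisms, while in dimension four this can fail.
The example for (iii) can be described by a belt of four quadrilaterals that has no common bridge point.
This allows us to twist all four in the same direction, which a centrally symmetric polytope cannot do (Remark~\ref{rem:twist}).
For (iv) we force bridge points to propagate across the fibre bundle of \cite[\S3.2]{CasPinSam26} and \cite[\S2.2]{PfePilSan12}, and we impose equations on them.

Storing numbers as edge slopes of a polygon, and imposing relations on them through connected sums, is the method of Richter-Gebert's universality theorem~\cite{Ric96}.
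Configurations that must break a combinatorial symmetry were found for line arrangements and oriented matroids by Shor~\cite{Sho91} and Richter-Gebert~\cite{Ric96b}.
We do not use their theorems, and all our verifications can be done by hand.

We close the introduction with a common strengthening of (iii) and (iv), which we have not proved.

\begin{conjecture}
For every $n$ there is a simplicial $4$-polytope that has a free involution of displacement at least $n$ and no centrally symmetric realisation.
\end{conjecture}

\section{Preliminaries}

We regard $\R^d$ as part of real projective space, so that two coplanar lines always meet.
The line of an edge, and the plane of a $2$-face, contain no point of the polytope outside that face.
In particular, distinct $2$-faces span distinct planes.

\begin{definition}
Two edges of a polytope $\mathsf P$ are \emph{linked} if they are opposite sides of a quadrilateral $2$-face.
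Their lines then meet in a single point, the \emph{bridge point} of the pair.
It does not belong to $\mathsf P$, because the two edges are disjoint.
\end{definition}

The next lemma is the form in which we use the argument of \cite[\S4]{CasPinSam26}.

\begin{lemma}[Bridge point]\label{lem:bridge}
If three edges of a polytope are pairwise linked, then the three pairs have the same bridge point.
\end{lemma}

\begin{proof}
Three pairwise coplanar lines without a common point lie in one plane.
That plane would be spanned by each of three distinct $2$-faces.
\end{proof}

We shall detect the absence of central symmetry in a simplicial polytope as follows.

\begin{lemma}\label{lem:interlace}
Let $\mathsf P=-\mathsf P$ be a simplicial $d$-polytope, and let $\mathsf F$ be a $(d-3)$-face whose link contains four distinct vertices $x,-x,y,-y$.
Then $x$ and $-x$ separate $y$ from $-y$ on this cycle.
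\end{lemma}

\begin{proof}
The cones over the proper faces of $\mathsf P$ form a complete simplicial fan.
Pass to the quotient of $\R^d$ by the linear span of $\mathsf F$.
The cones containing $\mathsf F$ become a complete fan in a plane, and its rays are spanned by the vertices of the link, in their cyclic order.
The rays of $x$ and $-x$ form a line, and the rays of $y$ and $-y$ lie on opposite sides of it.
\end{proof}

For Theorem~\ref{thm:main}(iv) we need two standard operations.
Given polygons $\mathsf X_0,\mathsf X_1,\mathsf X_2\subset\R^2$ and affinely independent points $p_0,p_1,p_2\in\R^2$, the \emph{Cayley polytope} is
\[
\Cay(\mathsf X_0,\mathsf X_1,\mathsf X_2):=\conv\bigcup_{i=0}^2\mathsf X_i\times\{p_i\}\subset\R^4 .
\]
The $3$-polytope $\Cay(\mathsf X_i,\mathsf X_j)$ is defined in the same way from two polygons.
Let $\mathsf X^u$ denote the face of $\mathsf X$ that maximises $u\in\R^2$.
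The nonempty faces of the Cayley polytope are the convex hulls of the sets $\bigcup_{i\in I}\mathsf X_i^u\times\{p_i\}$, with $\varnothing\ne I\subseteq\{0,1,2\}$.
This gives the following properties.
\begin{enumerate}[(C1)]
\item Each $\mathsf X_i$ is a $2$-face, and every other $2$-face has at most four sides.
\item Each $\Cay(\mathsf X_i,\mathsf X_j)$ is a facet.
\item An edge of $\mathsf X_i$ and an edge of $\mathsf X_j$ with the same outer normal are linked.
\item The face lattice depends only on the cyclic order of the outer edge normals that occur, and on which polygons have which normals.
\end{enumerate}

Next, suppose that a facet of a $4$-polytope $\mathsf P$ is projectively isomorphic to a facet of a $4$-polytope $\mathsf P'$.
We can then \emph{glue} $\mathsf P'$ to $\mathsf P$ and obtain their \emph{connected sum}; see \cite[\S3.2]{Ric96} and \cite[\S1]{CasPinSam26}.
Its boundary complex arises from those of the summands by identifying the two facets and then deleting the common facet.
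All faces of dimension at most two survive.
The remaining facets keep their projective types, so the operation can be repeated.

We end this section with the two positive statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
The cases $d\le2$ are clear.
For $d=3$, Mani's theorem gives a realisation in which the involution is an isometry.
This isometry fixes no boundary point, so it has exactly one fixed point and is a point reflection.

Now let $\mathsf P$ be a $d$-polytope with a free involution $\alpha$.
Its number of vertices is even.
It is at least $2d$, since a facet is disjoint from its image.
Suppose that it equals $2d$.
By Remark~\ref{rem:disjoint}, each facet contains exactly one vertex from each of the $d$ orbits of $\alpha$.
So the boundary of $\mathsf P$ is a $(d-1)$-sphere inside the boundary complex of the $d$-dimensional crosspolytope, and the two coincide.
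\end{proof}

\section{Dimension four}

\subsection{Small number of vertices}

Let $\mathsf Q\subset\R^4$ be the convex hull of the ten points
\[
\begin{array}{ll}
a_1=(5,1,2,-1), & b_1=(1,5,-2,-1),\\
a_2=(-4,2,1,1), & b_2=(-2,4,-1,1),\\
a_3=(-5,-1,2,-1), & b_3=(-1,-5,-2,-1),\\
a_4=(4,-2,1,1), & b_4=(2,-4,-1,1),\\
u=(0,0,0,6), & w=(0,0,0,-6).
\end{array}
\]
Indices are read modulo $4$.
A word in these letters stands for the set of its letters.

\begin{proposition}\label{prop:facets}
The polytope $\mathsf Q$ is a simplicial $4$-polytope with ten vertices.
Its $28$ facets are
\begin{equation}\label{eq:facets}
\begin{array}{ll}
a_ia_{i+1}b_ib_{i+1} & (i\in\Z_4),\\[2pt]
u\,a_ia_{i+1}b_{i+1},\quad u\,a_ib_ib_{i+1} & (i\in\Z_4),\\[2pt]
w\,a_ia_{i+1}b_i,\quad w\,a_{i+1}b_ib_{i+1} & (i\in\Z_4),\\[2pt]
u\,\tau,\quad w\,\tau & (\tau\in\{a_1a_2a_3,\ a_1a_3a_4,\ b_1b_2b_3,\ b_1b_3b_4\}).
\end{array}
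\end{equation}
\end{proposition}

\begin{proof}
Consider the linear maps
\[
x\mapsto(-x_1,-x_2,x_3,x_4)\qquad\text{and}\qquad x\mapsto(x_2,x_1,-x_3,x_4).
\]
Both fix $u$ and $w$.
The first sends $a_i$ to $a_{i+2}$ and $b_i$ to $b_{i+2}$, and the second exchanges $a_i$ with $b_{2-i}$.
They generate a group of order four, under which the sets in \eqref{eq:facets} form seven orbits.
The orbits are represented by
\[
a_1a_2b_1b_2,\quad ua_1a_2b_2,\quad ua_1b_1b_2,\quad ua_1a_2a_3,\quad wa_1a_2b_1,\quad wa_2b_1b_2,\quad wa_1a_2a_3 .
\]
Table~\ref{tab:forms} lists, in this order, a linear form that attains its maximum over the ten points exactly on the representative.
Hence each set in \eqref{eq:facets} is the set of our points lying in some proper face of $\mathsf Q$.

\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrrrr}
coefficients & $a_1$&$a_2$&$a_3$&$a_4$&$b_1$&$b_2$&$b_3$&$b_4$&$u$&$w$\\ \hline
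$(0,1,1,0)$ & $\mathbf{3}$&$\mathbf{3}$&$1$&$-1$&$\mathbf{3}$&$\mathbf{3}$&$-7$&$-5$&$0$&$0$\\
$(3,28,31,15)$ & $\mathbf{90}$&$\mathbf{90}$&$4$&$2$&$66$&$\mathbf{90}$&$-220$&$-122$&$\mathbf{90}$&$-90$\\
$(3,11,8,6)$ & $\mathbf{36}$&$24$&$-16$&$4$&$\mathbf{36}$&$\mathbf{36}$&$-80$&$-40$&$\mathbf{36}$&$-36$\\
$(-3,15,98,28)$ & $\mathbf{168}$&$\mathbf{168}$&$\mathbf{168}$&$84$&$-152$&$-4$&$-296$&$-136$&$\mathbf{168}$&$-168$\\
$(-3,23,26,-12)$ & $\mathbf{72}$&$\mathbf{72}$&$56$&$-44$&$\mathbf{72}$&$60$&$-152$&$-136$&$-72$&$\mathbf{72}$\\
$(-3,4,1,-3)$ & $-6$&$\mathbf{18}$&$16$&$-22$&$\mathbf{18}$&$\mathbf{18}$&$-16$&$-26$&$-18$&$\mathbf{18}$\\
$(-9,45,70,-28)$ & $\mathbf{168}$&$\mathbf{168}$&$\mathbf{168}$&$-84$&$104$&$100$&$-328$&$-296$&$-168$&$\mathbf{168}$
\end{tabular}
\caption{Seven linear forms and their values. Maxima are in bold.}
\label{tab:forms}
\end{table}

Every three-element subset of a set in \eqref{eq:facets} lies in exactly one other set of the list.
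Indeed, the sets containing $u$ form a cone over a triangulated $2$-sphere, and so do the sets containing $w$; this settles the triples that contain $u$ or $w$.
Each triple $\tau$ occurs once with $u$ and once with $w$.
Of the four triples in $a_ia_{i+1}b_ib_{i+1}$, two occur with $u$ and the other two with $w$.

An intersection of faces is a face.
So every subset of a set in \eqref{eq:facets} is the set of our points lying in some face.
It follows that the ten points are vertices and that the $28$ sets are tetrahedral facets.
Each of their ridges lies in two of them, and the dual graph of $\mathsf Q$ is connected.
Thus there are no other facets.
\end{proof}

\begin{theorem}\label{thm:ten}
The polytope $\mathsf Q$ has a free involution and no centrally symmetric realisation.
\end{theorem}

\begin{proof}
Let $\alpha$ exchange $u$ with $w$, and $a_i$ with $b_{i+2}$ for each $i$.
It preserves the first and last rows of \eqref{eq:facets} and exchanges the two middle rows.
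No facet contains a vertex together with its image, so $\alpha$ is a free involution.

Suppose that $\mathsf Q$ has a realisation that is symmetric about the origin.
By \eqref{eq:facets}, the only nonneighbour of $a_1$ is $b_3$, and the only nonneighbour of $a_3$ is $b_1$.
Antipodal vertices are not adjacent, so $b_3=-a_1$ and $b_1=-a_3$ in this realisation.
Six facets contain the edge $a_2b_2$, and its link is the cycle
\begin{equation}\label{eq:link}
u,\ a_1,\ b_1,\ w,\ a_3,\ b_3 .
\end{equation}
On this cycle $a_1$ and $b_3$ do not separate $b_1$ from $a_3$.
This contradicts Lemma~\ref{lem:interlace}.
\end{proof}

\begin{remark}\label{rem:twist}
We interpret the coordinates geometrically.
After deleting $x_4$, the points $a_i$ and $b_i$ span a $3$-polytope with a belt of four quadrilaterals, whose bridge edges are the $a_ib_i$.
The coordinate $x_4$ twists each quadrilateral into a tetrahedron, always with the diagonal $a_ib_{i+1}$ on top.
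This uniform twist produces the link \eqref{eq:link}.

A common bridge point would make the uniform twist impossible.
If the four bridge edges were parallel, for instance, each twist would be decided by comparing the slopes of $x_4$ along two consecutive bridge edges, and the four slopes would have to increase cyclically.
In our belt the bridge points of consecutive edges are the four distinct points $(0,\pm6,-3)$ and $(\pm6,0,3)$.
They lie alternately below and above the belt, so heights that alternate between $-1$ and $1$ give four equal twists.
\end{remark}

\begin{remark}
Firsching~\cite{Fir17} enumerated the simplicial $4$-polytopes with ten vertices, so we claim no novelty for the combinatorial type of $\mathsf Q$.
The polytope of \cite{BokEwaKle84} also has ten vertices, and we have not compared the two face lattices.
The contribution of this subsection is Theorem~\ref{thm:ten}.
\end{remark}

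\subsection{An infinite family with large displacement}

Fix $n\ge8$.
We construct a $4$-polytope $\mathsf P_n$ by gluing ten smaller polytopes to a fibre bundle.
The bundle carries the edge slopes of a polygon to all its fibres, and the smaller polytopes impose equations on these slopes.
The equations will have two solutions that are mirror images of each other, and no symmetric solution.

We label the edges of a $2n$-gon by $\Z_{2n}$ and write $\bar\imath:=i+n$.

\begin{definition}\label{def:type}
Let $\lambda\in\{4,-4\}$.
Put
\[
(s_1,\dots,s_7):=(-8,\,-5,\,\lambda,\,5,\,8,\,11,\,15),\qquad s_i:=i+8\quad(8\le i<n).
\]
A $2n$-gon in $\R^2$ has \emph{type $\lambda$} if its $i$th edge has outer normal $\nu_i$, where
\[
\nu_i=(-s_i,1)\ \ (1\le i<n),\qquad \nu_n=(-1,0),\qquad \nu_{\bar 3}=(-\lambda,-1),
\]
and $\nu_{\bar\imath}=-\nu_i$ for $1\le i\le n$ with $i\ne3$.
\end{definition}

For both values of $\lambda$ the normals $\nu_1,\dots,\nu_{2n}$ are in counterclockwise order, and polygons of type $\lambda$ exist.
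Opposite edges are parallel, except that edge $3$ has slope $\lambda$ and edge $\bar3$ has slope $-\lambda$.
If $\mathsf G$ has type $\lambda$, then $-\mathsf G$ has type $-\lambda$, and edge $i$ of $-\mathsf G$ is the negative of edge $\bar\imath$ of $\mathsf G$.

We first describe the bundle.
Let $\mathsf K$ be a regular $2n$-gon centred at the origin, with vertices $v_1,\dots,v_{2n}$ and norm $\|\cdot\|$.
Choose a decreasing concave piecewise linear function $f$ on $[0,1]$ with $f(1)=1$ whose breakpoints are $1/n,\dots,(n-1)/n$.
The domains of linearity of $y\mapsto f(\|y\|)$ on $\mathsf K$ are triangles at the origin and trapezoids.
Raise this function by the same small amount at the barycentre of each trapezoid.
We obtain a concave function $\psi$, equal to one on the boundary, whose domains of linearity form a centrally symmetric triangulation $\Tc$ of $\mathsf K$.

Along an edge of $\Tc$ the norm changes by at most $1/n$.
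Unless the edge contains the origin, the polar angle changes by at most $\pi/n$.
Considering paths that pass through the origin and paths that avoid it, we get
\begin{equation}\label{eq:far}
\operatorname{dist}_{\Tc}(v_j,-v_j)\ge n\qquad\text{for all } j .
\end{equation}

Let $\mathsf G$ be a polygon of type $4$ with the origin in its interior, and with edges $\mathsf e_1,\dots,\mathsf e_{2n}$.
By \cite[\S3.2]{CasPinSam26} (see also \cite[Prop.~2.7]{PfePilSan12}), the total space
\[
\mathsf C:=\{(x,y)\in\R^2\times\R^2: y\in\mathsf K,\ x\in\psi(y)\mathsf G\}
\]
is a $4$-polytope.
Its facets are the prisms $\mathsf G\times[v_j,v_{j+1}]$, together with one triangular prism for each edge of $\mathsf G$ and each triangle of $\Tc$.
We name its faces as products.
The nonempty proper faces are then $\mathsf G\times\mathsf F$, with $\mathsf F$ a vertex or edge of $\mathsf K$, and $\mathsf E\times\mathsf F$, with $\mathsf E$ a vertex or edge of $\mathsf G$ and $\mathsf F$ any cell of $\Tc$.
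In particular, the graph of $\mathsf C$ is the Cartesian product of a $2n$-cycle and the graph of $\Tc$.
We put $\mathsf G_j:=\mathsf G\times\{v_j\}$.

Each equation is encoded by a convex quadrilateral $\mathsf H=abcd$ and its two subtriangles $\mathsf T_1=abc$ and $\mathsf T_2=dab$.
Table~\ref{tab:gates} gives five such quadrilaterals for each $\lambda\in\{4,-4\}$.
The \emph{label} of a side of $\mathsf H$ is the index $i$ for which $\nu_i$ is its outer normal.
The labels of the diagonals $ac$ and $bd$ are defined in the same way, regarding them as sides of $\mathsf T_1$ and $\mathsf T_2$.
The labels follow by computing slopes; the last row uses $(8-\lambda)(8+\lambda)=48$.
They do not depend on $\lambda$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc|cccc|cc}
$j$ & $a$&$b$&$c$&$d$ & $ab$&$bc$&$cd$&$da$&$ac$&$bd$\\ \hline
$1$&$(0,0)$&$(1,-\lambda)$&$(1,5)$&$(0,5-\lambda)$&$\bar3$&$\bar n$&$3$&$n$&$4$&$2$\\
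$2$&$(0,0)$&$(1,-5)$&$(1,8)$&$(0,3)$&$\bar2$&$\bar n$&$4$&$n$&$5$&$1$\\
$3$&$(0,0)$&$(1,8)$&$(1,11)$&$(0,3)$&$\bar5$&$\bar n$&$5$&$n$&$6$&$4$\\
$4$&$(0,0)$&$(1,5)$&$(1,15)$&$(0,10)$&$\bar4$&$\bar n$&$4$&$n$&$7$&$2$\\
$5$&$(-1,8)$&$(0,8-\lambda)$&$(0,16)$&$\frac{8-\lambda}{3}(-1,8)$&$\bar3$&$\bar n$&$3$&$\bar1$&$5$&$2$
\end{tabular}
\caption{The five quadrilaterals and the labels of their sides and diagonals.}
\label{tab:gates}
\end{table}

Let $o$ be the apex of a pyramid over $\mathsf H$.
For $k\in\{1,2\}$ put
\[
\mathsf W_k:=\conv\bigl((\mathsf H\times\{0\})\cup(\mathsf T_k\times\{1\})\cup(\{o\}\times[0,1])\bigr).
\]
This is the prism over the pyramid with one simple vertex deleted.
Deleting a simple vertex amounts to cutting along the hyperplane through its neighbours, and all other vertices lie strictly on the far side of that hyperplane.
So the face lattice of $\mathsf W_k$ does not depend on the shape of $\mathsf H$.
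The faces of the prism that miss the deleted vertex are faces of $\mathsf W_k$.
Moreover, $\Cay(\mathsf H,\mathsf T_k)$ is a facet of $\mathsf W_k$, and all $2$-faces of $\mathsf W_k$ have at most four sides.

\begin{definition}[Gadgets]\label{def:gadget}
Let $\mathsf X$ be a polygon of type $\lambda$, and let $\mathsf H$ be the $j$th quadrilateral of Table~\ref{tab:gates} for this $\lambda$.
Start from $\Cay(\mathsf X,\mathsf X,\mathsf H)$, which has two facets $\Cay(\mathsf X,\mathsf H)$.
For $k=1,2$, glue $\Cay(\mathsf X,\mathsf H,\mathsf T_k)$ to the $k$th of these facets, and then glue $\mathsf W_k$ to the facet $\Cay(\mathsf H,\mathsf T_k)$.
All identifications are the obvious ones.
The resulting $4$-polytope is the \emph{gadget} $\mathsf A_j(\mathsf X)$.
Its \emph{base} is the facet $\Cay(\mathsf X,\mathsf X)=\mathsf X\times[0,1]$.
\end{definition}

By (C4) and the description of $\mathsf W_k$, the labelled face lattice of $\mathsf A_j(\mathsf X)$ depends only on $j$.
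In particular it is the same for $\mathsf X=\mathsf G$ and $\mathsf X=-\mathsf G$.

We now define $\mathsf P_n$.
For $j=1,\dots,5$, glue the base of $\mathsf A_j(\mathsf G)$ to the facet $\mathsf G\times[v_j,v_{j+1}]$ of $\mathsf C$, using the identity of $\mathsf G$.
Glue the base of $\mathsf A_j(-\mathsf G)$ to the facet $\mathsf G\times[-v_j,-v_{j+1}]$, using the map $x\mapsto-x$ from $-\mathsf G$ to $\mathsf G$.
The ends $0$ and $1$ of the base go to $\pm v_j$ and $\pm v_{j+1}$, respectively.

\begin{lemma}\label{lem:involution}
The polytope $\mathsf P_n$ has a free involution of displacement at least $n$.
\end{lemma}

\begin{proof}
The map $\mathsf e_i\mapsto\mathsf e_{\bar\imath}$ on $\mathsf G$ and the map $y\mapsto-y$ on $\Tc$ together define a free involution $\alpha$ of $\mathsf C$.
Edge $i$ of $\mathsf G$ is glued to $\mathsf e_i$, while edge $i$ of $-\mathsf G$ is glued to $\mathsf e_{\bar\imath}$.
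Hence $\alpha$ agrees, on the bases, with the label-preserving isomorphism between $\mathsf A_j(\mathsf G)$ and $\mathsf A_j(-\mathsf G)$.
So $\alpha$ extends to an involution of $\mathsf P_n$ that exchanges these two gadgets.
A proper face that is not a face of $\mathsf C$ belongs to exactly one gadget, so the extension is free.

Map each vertex of $\mathsf C$ to the vertex of $\Tc$ below it.
Map the remaining vertices of $\mathsf A_j(\pm\mathsf G)$ to $\pm v_j$.
This map $\pi$ does not increase distances, and $\pi(\alpha x)=-\pi(x)$.
Consider a path from a vertex $x$ to $\alpha x$.
If all its vertices belong to $\mathsf C$, then so do its edges, and it has length at least $n$ because it goes halfway round the $2n$-cycle.
Otherwise its image passes through a vertex $v$ of $\mathsf K$.
Its length is then at least
\[
\operatorname{dist}_{\Tc}(\pi x,v)+\operatorname{dist}_{\Tc}(v,-\pi x)
=\operatorname{dist}_{\Tc}(v,\pi x)+\operatorname{dist}_{\Tc}(\pi x,-v)\ge n,
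\]
by the symmetry of $\Tc$ and \eqref{eq:far}.
\end{proof}

From here on we consider an arbitrary realisation of $\mathsf P_n$, and we keep the names of the faces.
The next two lemmas show what survives of the coordinates used above.

\begin{lemma}[Propagation]\label{lem:axis}
For each $i\in\Z_{2n}$, the lines of the edges $\mathsf e_i\times\{v\}$, with $v$ a vertex of $\Tc$, pass through one point $z_i$.
The points $z_i$ span a line $\ell$, which is the intersection of the planes of any two of the polygons $\mathsf G_j$.
The line $\ell$ contains no vertex of $\mathsf P_n$.
\end{lemma}

\begin{proof}
The three copies of $\mathsf e_i$ over a triangle of $\Tc$ are pairwise linked.
By Lemma~\ref{lem:bridge} their lines pass through one point.
Adjacent triangles share two of these lines, so they give the same point.
As the dual graph of $\Tc$ is connected, we obtain a single point $z_i$, which lies outside $\mathsf P_n$.

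The lines of two adjacent edges of $\mathsf G_j$ meet only in a vertex, so $z_i\ne z_{i+1}$.
All the $z_i$ lie in the planes of all the $\mathsf G_j$, and these planes are distinct.
So any two of the planes meet exactly in the line $\ell$ spanned by the $z_i$.
A vertex on $\ell$ would belong to all the polygons $\mathsf G_j$, which are disjoint.
\end{proof}

\begin{lemma}\label{lem:gate}
Let $\mathsf H$ be the quadrilateral in one of the gadgets $\mathsf A_j(\mathsf G)$.
Then the plane of $\mathsf H$ contains $\ell$.
If a side or a diagonal of $\mathsf H$ has label $i$, then its line passes through $z_i$.
\end{lemma}

\begin{proof}
By (C3), a side of $\mathsf H$ with label $i$ and the two copies of $\mathsf e_i$ in the base are pairwise linked.
By Lemma~\ref{lem:bridge} the line of this side passes through $z_i$.
Two adjacent sides give two distinct points of $\ell$, so the plane of $\mathsf H$ contains $\ell$.

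We treat the diagonal $ac$; the argument for $bd$ is the same with $\mathsf T_2$ in place of $\mathsf T_1$.
Let $a',b',c'$ be the vertices of the face $\mathsf T_1$, and let $\mathsf G'$ be the copy of $\mathsf G$ in $\Cay(\mathsf G,\mathsf H,\mathsf T_1)$.
The sides $a'b'$ and $ab$, and the edge of $\mathsf G'$ with the same label, are pairwise linked.
So the line $a'b'$ passes through the corresponding point of $\ell$, and the same holds for $b'c'$.
Hence the plane of $\mathsf T_1$ also contains $\ell$.
The planes of $\mathsf G'$, $\mathsf H$ and $\mathsf T_1$ are distinct, so any two of them meet exactly in $\ell$.

Let $i$ be the label of $ac$.
The edge $a'c'$ is linked to the edge $\mathsf e_i$ of $\mathsf G'$.
Their bridge point lies in the planes of both $\mathsf T_1$ and $\mathsf G'$, and so on $\ell$.
The line of that edge $\mathsf e_i$ meets $\ell$ only in $z_i$.
Thus the line $a'c'$ meets $\ell$ in $z_i$, and in no other point.

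Finally, let $\mathsf h$ be the edge $\{o\}\times[0,1]$ of $\mathsf W_1$.
The edges $aa'$, $bb'$ and $\mathsf h$ are pairwise linked, and so are $bb'$, $cc'$ and $\mathsf h$.
By Lemma~\ref{lem:bridge}, the lines $aa'$ and $cc'$ both pass through the bridge point of $bb'$ and $\mathsf h$.
Therefore the lines $ac$ and $a'c'$ are coplanar.
Their common point lies in the planes of $\mathsf H$ and $\mathsf T_1$, hence on $\ell$, and so it is $z_i$.
\end{proof}

\begin{theorem}\label{thm:far}
The polytope $\mathsf P_n$ has no centrally symmetric realisation.
\end{theorem}

\begin{proof}
Suppose that our realisation is symmetric about the origin.
By (C1) and the descriptions of $\mathsf C$ and $\mathsf W_k$, the $\mathsf G_j$ are the only $2$-faces with more than four sides.
So the map $x\mapsto-x$ permutes them, and it preserves $\ell$.
The line $\ell$ lies in a supporting hyperplane and therefore misses the origin.
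An invariant line with a finite point $p$ would contain $-p$ and the origin.
Hence $\ell$ lies at infinity.
The polygons $\mathsf G_j$ and the quadrilaterals of Lemma~\ref{lem:gate} are thus parallel to one plane, and each $z_i$ is a direction in that plane.

Corresponding edges of $\mathsf G_j$ and $\mathsf G_{j+1}$ are parallel opposite sides of a convex quadrilateral.
So all the $\mathsf G_j$ have the same outer edge normals, with the same labels.
Since $-\mathsf G_1$ is one of the $\mathsf G_j$, this set of $2n$ normals is centrally symmetric.
It follows that $z_{\bar\imath}=z_i$ for all $i$, and that $z_1,\dots,z_n$ are distinct.
Choose linear coordinates in which $z_n$ is vertical.
For $1\le i<n$ let $\sigma_i\in\R$ be the slope of $z_i$.
These slopes are distinct, and after a shear we may assume that $\sigma_3=0$.

In a quadrilateral with two vertical sides, the slopes of the other two sides have the same sum as the slopes of the diagonals.
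By Lemma~\ref{lem:gate}, the first four rows of Table~\ref{tab:gates} give
\[
2\sigma_3=\sigma_2+\sigma_4,\qquad
\sigma_2+\sigma_4=\sigma_1+\sigma_5,\qquad
2\sigma_5=\sigma_4+\sigma_6,\qquad
2\sigma_4=\sigma_2+\sigma_7 .
\]
Putting $p:=\sigma_4$ and $q:=\sigma_5\ne0$, we obtain
\[
\sigma_1=-q,\qquad \sigma_2=-p,\qquad \sigma_6=2q-p,\qquad \sigma_7=3p .
\]

The fifth quadrilateral has a vertical side opposite a side of slope $\sigma_1$.
Subtract $\sigma_1$ from all slopes by a shear, and translate so that these two sides lie on the coordinate axes.
The vertices are then $(0,y)$, $(0,y')$, $(x,0)$ and $(x',0)$, with $xx'yy'\ne0$.
The slopes of the other two sides have product $yy'/(xx')$, and so do the slopes of the diagonals.
Hence
\[
(\sigma_3-\sigma_1)^2=(\sigma_2-\sigma_1)(\sigma_5-\sigma_1),
\]
that is, $q^2=2q(q-p)$.
So $q=2p$, and $\sigma_6=3p=\sigma_7$.
This contradicts the distinctness of the slopes.
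\end{proof}

\section{Dimension greater than four}

The simplicial example passes to higher dimensions through bipyramids.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\mathsf Q_d$ be the $(d-4)$-fold bipyramid over $\mathsf Q$.
It is a simplicial $d$-polytope with $2d+2$ vertices.
Extend the involution of Theorem~\ref{thm:ten} by exchanging the two apices added at each step.
The extension is free.

In $\mathsf Q_d$ the vertices $a_1$ and $a_3$ still have $b_3$ and $b_1$, respectively, as their only nonneighbours.
So these two pairs are antipodal in any centrally symmetric realisation.
The edge $a_2b_2$, together with one apex from each step, forms a $(d-3)$-face whose link is the cycle \eqref{eq:link}.
By Lemma~\ref{lem:interlace} no centrally symmetric realisation exists.

A free involution of a polytope is also a free involution of its dual, and polarity preserves central symmetry.
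This gives the statement about simple polytopes.
\end{proof}

A bipyramid would reduce the displacement to two, so for the last part we use prisms.

\begin{lemma}\label{lem:prism}
Let $\mathsf P$ be a polytope that has a free involution of displacement at least $n$ and no centrally symmetric realisation.
Then $\mathsf P\times[0,1]$ has the same two properties.
\end{lemma}

\begin{proof}
Combine the involution of $\mathsf P$ with the exchange of $0$ and $1$.
The result is a free involution of the prism.
Its displacement is at least $n$, since projecting to $\mathsf P$ does not increase distances.

Suppose that the prism has a realisation symmetric about the origin.
Let $\mathsf F_0$ and $\mathsf F_1$ be the facets corresponding to $\mathsf P\times\{0\}$ and $\mathsf P\times\{1\}$.
The only facet disjoint from $\mathsf F_0$ is $\mathsf F_1$, so $\mathsf F_1=-\mathsf F_0$.
Consider the hyperplane through the origin parallel to these two facets.
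It contains no vertex, and it crosses exactly the faces $\mathsf F\times[0,1]$, where $\mathsf F$ is a nonempty face of $\mathsf P$.
The section is therefore a centrally symmetric realisation of $\mathsf P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
We may assume that $n\ge8$.
Lemma~\ref{lem:involution} and Theorem~\ref{thm:far} give the case $d=4$, and Lemma~\ref{lem:prism} gives the induction step.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
The answer to Question~\ref{q:main} is positive for all $d$-polytopes exactly when $d\le3$.

\begin{thebibliography}{10}

\bibitem{BokEwaKle84}
J.~Bokowski, G.~Ewald, and P.~Kleinschmidt, \emph{On combinatorial and affine automorphisms of polytopes}, Israel J. Math. \textbf{47} (1984), 123--130.

\bibitem{CasPinSam26}
F.~Castillo, G.~Pineda-Villavicencio, and J.~A. Samper, \emph{Equifacetted polytopes whose facets are products of simplices: The simplicial prism case}, arXiv:2610.32035, 2026.

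\bibitem{Fir17}
M.~Firsching, \emph{Realizability and inscribability for simplicial polytopes via nonlinear optimization}, Math. Program. \textbf{166} (2017), 273--295.

\bibitem{Gru03}
B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Graduate Texts in Mathematics, vol.~221, Springer-Verlag, New York, 2003 (first edition 1967).

\bibitem{Joc95}
W.~Jockusch, \emph{An infinite family of nearly neighborly centrally symmetric $3$-spheres}, J. Combin. Theory Ser. A \textbf{72} (1995), 318--321.

\bibitem{Man71}
P.~Mani, \emph{Automorphismen von polyedrischen Graphen}, Math. Ann. \textbf{192} (1971), 279--303.

\bibitem{PfePilSan12}
J.~Pfeifle, V.~Pilaud, and F.~Santos, \emph{Polytopality and Cartesian products of graphs}, Israel J. Math. \textbf{192} (2012), 121--141.

\bibitem{Ric96}
J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Mathematics, vol.~1643, Springer-Verlag, Berlin, 1996.

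\bibitem{Ric96b}
J.~Richter-Gebert, \emph{Two interesting oriented matroids}, Doc. Math. \textbf{1} (1996), 137--148.

\bibitem{Sho91}
P.~W. Shor, \emph{Stretchability of pseudolines is NP-hard}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., Providence, 1991, 531--554.

\end{thebibliography}

\end{document}
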